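\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{proposition}[remark]{Proposition}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}

\title{A short proof of the classification\\ of surfaces close to the Severi lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a minimal surface of general type and maximal Albanese dimension with
$K_X^2<\frac92\chi(\O_X)$ and $q\geq3$. Conti proved that the equality
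$K_X^2=4\chi(\O_X)+4(q-2)$ characterizes certain double covers of a product $C\times E$.
He also showed that the next possible value is $4\chi(\O_X)+8(q-2)$, and described the
surfaces attaining it.

We give a short proof of these results from textbook facts on curves and surfaces.
It does not assume the theorems of Lu and Zuo on which the original proof rests, and it uses
no slope inequality, no bound for automorphism groups and no equivariant Picard groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a minimal surface of general type whose Albanese morphism is generically
finite onto its image; that is, $X$ has maximal Albanese dimension. We write $q$ for its
irregularity, and for any smooth surface $S$ we put
\[\delta(S)=K_S^2-4\chi(\O_S).\]
We are concerned with the smallest values of $\delta(X)$ under the assumption
\begin{equation}\label{hyp}
K_X^2<\tfrac92\chi(\O_X),\qquad\text{or equivalently}\qquad \chi(\O_X)>2\delta(X).
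\end{equation}

The Severi inequality $\delta(X)\geq0$ is a theorem of Pardini \cite{par}, and the surfaces
with $\delta(X)=0$ were classified in \cite{bps} and \cite{lu}. Lu and Zuo
\cite[Theorem 1.3]{lu} showed that \eqref{hyp} implies $\delta(X)\geq4(q-2)$, and that for
$q\geq3$ equality makes $X$ birational to a double cover of an elliptic surface. The lower
bound without assumption \eqref{hyp} has recently been settled by Du, Ling and L\"u
\cite{dll}, who use \cite{lu} in the range \eqref{hyp}. Our purpose is to give a simpler proof
of the following two theorems of Conti \cite{conti}.

\begin{theorem}\label{thA}
Assume \eqref{hyp} and $q\geq3$. The equality
\[K_X^2=4\chi(\O_X)+4(q-2)\]
holds exactly when the canonical model of $X$ is a double cover of $Y=C\times E$, with $E$
elliptic and $g(C)=q-1$, branched along a divisor $R$ that has at most negligible
singularities and satisfies
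\[R\sim C_1+C_2+\sum_{i=1}^{2d}E_i,\qquad d>7(q-2).\]
Here the $E_i$ are fibres of $Y\to C$ and the $C_i$ are fibres of $Y\to E$. In this situation
$\Alb(X)\simeq\Alb(Y)$.
\end{theorem}

\begin{theorem}\label{thB}
Assume \eqref{hyp}.
\begin{enumerate}
\item If $\delta(X)>4(q-2)$, then $\delta(X)\geq8(q-2)$.
\item If $q=2$ and $\delta(X)>0$, then $\delta(X)\geq2$.
\item For $q\geq3$, the equality $\delta(X)=8(q-2)$ holds exactly when the canonical model of
$X$ is a double cover of a smooth isotrivial elliptic surface $Y\to C$ with $g(C)=q-1$, whose
branch divisor $R$ has at most negligible singularities and satisfies $K_Y.R=8(q-2)$. In this
situation $\Alb(X)\simeq\Alb(Y)$.
\end{enumerate}
\end{theorem}

The known proof has three layers, the first two of which are quoted in \cite{conti} from
\cite{lu}. The version in positive characteristic \cite{conti2} follows the same plan. We
simplify each layer and prove it in full.

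\emph{The involution.} By \cite[Theorem 3.1]{lu}, assumption \eqref{hyp} yields an involution
of $X$ over $\Alb(X)$. This is deduced there from a slope inequality for fibrations
\cite{luslope} and from Xiao's bound on automorphism groups \cite{xiao}. Another proof
\cite{bps2} uses the theory of continuous rank functions and eventual maps. We instead
restrict linear systems to one curve on one \'etale cover of $X$ and add up dimensions. The
count also shows that the involution fixes a non-rational curve (Theorem \ref{inv}).

\emph{The quotient.} When the quotient is of general type, the fixed curve rules out \'etale
covers and covers branched only along $(-2)$-curves. Both need separate arguments in
\cite{lu} and \cite{conti}.

\emph{The product.} In \cite{conti} the elliptic quotient is trivialized by an \'etale base
change, and the trivialization is descended by studying the Picard group of a product as a
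Galois module. We observe that half of the branch divisor determines a section, and that
integrating a $1$-form from this section gives both the product structure and the class of
$R$ (Lemma \ref{ell}(3)). This one paragraph takes the place of Section 2.1 and of the lemmas
in Section 5 of \cite{conti}.

Several ideas below come from earlier work. The \'etale cover is Pardini's \cite{par}.
Filtering a linear system by repeatedly subtracting a curve is in the spirit of Xiao's method
and of Yuan and Zhang \cite{yz}. The constant $\frac92$ arises, as in \cite{luslope} and
\cite{bps2}, from combining the bounds of Clifford and Castelnuovo. The induction and the use
of the index theorem in Proposition \ref{quot} are those of \cite[Section 4]{lu}, and the case
distinction in Section \ref{secB} is essentially that of \cite[Section 6]{conti}.

\paragraph{Notation and conventions}
Varieties are complex and projective. Linear and numerical equivalence are written $\sim$ and
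$\equiv$. The degree of a generically finite map is its degree onto the image. An elliptic
surface $Y\to C$ is called smooth if all its fibres are smooth and reduced, and $F$ denotes a
general fibre. Standard facts on surfaces can be found in \cite{bhpv}. Numbered references to
\cite{conti} and \cite{lu} are to the arXiv versions.

\section{Preliminaries}

This section contains one lemma on curves, one on elliptic surfaces, and the usual formulas
for double covers.

\subsection{Linear series on curves}

We use two classical results \cite[III.1]{acgh}. Clifford's theorem gives
$\deg D\geq2h^0(D)-2$ for a divisor with $0\leq\deg D\leq2g-2$ on a curve of genus $g$. The
general position theorem says that a general hyperplane meets an irreducible nondegenerate
curve in points in linearly general position in that hyperplane.

If $U$ is a space of sections of a line bundle, $U^2$ denotes the span of the products of two
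elements of $U$.

\begin{lemma}\label{curve}
Let $\Gamma$ be a smooth curve and let $U$ be a space of sections, of dimension $h\geq2$, of a
line bundle of degree at most $2g(\Gamma)-2$. Let $t$ be the degree of the moving part of $U$,
and let $\varphi\colon\Gamma\to\Gamma'$ be the induced map onto the normalization of the image
of $\Gamma$ in $\PP^{h-1}$. Unless $\varphi$ is a ramified double cover,
\[t+\dim U^2\geq5h-5.\]
\end{lemma}

\begin{proof}
We may remove the base points of $U$. Suppose first that $\deg\varphi\geq2$. If
$\deg\varphi\geq3$, then $t\geq3h-3$, because a nondegenerate curve in $\PP^{h-1}$ has degree
at least $h-1$. If $\varphi$ is an \'etale double cover, then $t/2\leq2g(\Gamma')-2$, and
Clifford's theorem on $\Gamma'$ gives $t\geq4h-4$. In both cases it is enough to note that
$\dim U^2\geq2h-1$, as one sees from the orders of vanishing at a point.

Suppose now that $\deg\varphi=1$, so that $h\geq3$. By Clifford's theorem $t\geq2h-2$. Choose
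$2h-3$ of the zeros of a general $s\in U$. They are in linearly general position in
$\PP^{h-2}$, so each of them is separated from the others by a union of two hyperplanes. Hence
evaluation at these points has rank $2h-3$ on $U^2$. Its kernel contains $sU$, so
$\dim U^2\geq3h-3$.
\end{proof}

\subsection{Elliptic surfaces}

Let $f\colon Y\to C$ be an elliptic fibration all of whose fibres are multiples of smooth
curves, and let $n_jF_j$ be its multiple fibres. Then $K_Y^2$ and the topological Euler number
vanish. Noether's formula and the canonical bundle formula \cite[V.12]{bhpv} give
\begin{equation}\label{can}
\chi(\O_Y)=\delta(Y)=0,\qquad K_Y\equiv(2g(C)-2)F+\sum_j(n_j-1)F_j.
\end{equation}

\begin{lemma}\label{ell}
Let $f\colon Y\to C$ be an elliptic fibration on a minimal surface of maximal Albanese
dimension.
\begin{enumerate}
\item Every fibre is a multiple of a smooth curve, $g(C)=q(Y)-1$, and $Y$ contains no rational
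curve.
\item If there are no multiple fibres, all fibres are isomorphic to one elliptic curve $E$.
\item If $L\in\Pic(Y)$ and $L.F=1$, there is an isomorphism $Y\simeq C\times E$ over $C$ under
which $L\sim C\times\{0\}+f^*B$ for some $B\in\Pic(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\alb_Y$ does not contract $F$, so it contracts no whole fibre. Thus every fibre
has a non-rational component, and by Kodaira's table \cite[V.7]{bhpv} it is a multiple of a
smooth elliptic curve. Also, some holomorphic $1$-form $\omega$ on $Y$ has nonzero restriction
to $F$. The forms restricting to zero come from $C$, so $q(Y)=g(C)+1$. In particular
$g(C)\geq1$, so a rational curve would lie in a fibre, which is impossible.

(2) Now $f$ is topologically locally trivial. As $\omega$ is closed, its lattice of periods
$\Lambda\subset\CC$ is the same on all fibres. Integration of $\omega$ from any base point
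identifies each fibre with $E=\CC/\Lambda$.

(3) The multiplicity of a fibre divides $L.F=1$, so (2) applies. On each fibre $L$ has a
one-dimensional space of sections, whose generator has one simple zero. By cohomology and base
change, $B=f_*L$ is a line bundle and the zero divisor of $f^*B\to L$ is the image of a section
$s\colon C\to Y$. Thus $L\sim s(C)+f^*B$. Integrating along the fibres, define
\[Y\longrightarrow C\times E,\qquad y\longmapsto\Bigl(f(y),\ \int_{s(f(y))}^{y}\omega\Bigr).\]
This map is holomorphic and is an isomorphism on every fibre, so it is an isomorphism. It
takes $s(C)$ to $C\times\{0\}$.
\end{proof}

\subsection{Double coverings}\label{dbl}

We recall some facts from \cite[II.8, III.7, V.22]{bhpv}. Let $\pi\colon X_0\to Y$ be a finite
double cover, with $Y$ a smooth surface and $X_0$ normal. Then
$\pi_*\O_{X_0}=\O_Y\oplus L^{-1}$, and the branch divisor $R\sim2L$ is reduced. The canonical
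resolution $\widetilde X\to X_0$ is obtained by successively blowing up singular points of the
branch divisor. If these points have multiplicities $d_i$ and
$m_i=\lfloor d_i/2\rfloor\geq1$, then
\begin{align}
K_{\widetilde X}^2&=2(K_Y+L)^2-2\sum_i(m_i-1)^2,\notag\\
\chi(\O_{\widetilde X})&=2\chi(\O_Y)+\tfrac12(L^2+K_Y.L)-\tfrac12\sum_im_i(m_i-1).\label{chi}
\end{align}
The singularities of $R$ are \emph{negligible} if all $m_i$ equal $1$. In that case $X_0$ has
only rational double points and $\widetilde X$ is its minimal resolution. Double points, and
triple points with at least two distinct tangents, are negligible.

Suppose that $X$ is the minimal model of $\widetilde X$, reached by $n$ blow-downs. Then
\begin{equation}\label{delta}
\delta(X)=2\delta(Y)+2K_Y.L+\varepsilon,\qquad\text{where }\ \varepsilon=n+2\sum_i(m_i-1)\geq0.
\end{equation}

\begin{remark}\label{eps}
If $R$ has a non-negligible singularity, then $\varepsilon\geq2$. If it has none and $Y$
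contains no rational curve, then $\varepsilon=0$ and $X_0$ is the canonical model of $X$.
Indeed, the only rational curves on $\widetilde X$ are then the $(-2)$-curves over the
singular points of $X_0$.
\end{remark}

\section{Examples}

We first compute the invariants of the covers that occur in the two theorems. This gives the
``if'' implications and the assertions on Albanese varieties.

\begin{lemma}\label{conv}
Let $Y\to C$ be a smooth elliptic surface with $g(C)\geq2$. Suppose that the canonical model
of $X$ is a double cover $\pi\colon X_0\to Y$ whose branch divisor $R\sim2L$ has at most
negligible singularities. Then
\[\delta(X)=K_Y.R=(2g(C)-2)R.F,\qquad\chi(\O_X)=\tfrac12(L^2+K_Y.L).\]
If \eqref{hyp} holds, then $R$ is ample and $\Alb(X)\simeq\Alb(Y)$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{can}--\eqref{delta} and Remark \ref{eps}. They turn
\eqref{hyp} into $L^2>7K_Y.L$, so $L^2>0$. Every irreducible curve $D\subset Y$ has
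$D^2\geq0$: either it is a fibre, or the Hurwitz formula gives $2p_a(D)-2\geq K_Y.D$. Hence
$R.D\geq0$, and the index theorem excludes $R.D=0$. So $R$ is ample.

By Kodaira vanishing, for $\alpha\in\Pic^0(Y)$ and $i=0,1$ we have
\[H^i(X_0,\pi^*\alpha)=H^i(Y,\alpha)\oplus H^i(Y,\alpha\otimes L^{-1})=H^i(Y,\alpha).\]
Since $X_0$ has rational singularities, $q(X)=q(Y)$ and $\Pic^0(Y)\to\Pic^0(X)$ is injective.
This map is therefore an isomorphism, and so is its dual.
\end{proof}

The next two examples, adapted from \cite[Section 3]{conti}, are not needed in the proofs. Fix
$q\geq3$, a curve $C$ of genus $q-1$, and $B\in\Pic(C)$ of degree $d>7(q-2)$.

\begin{example}\label{ex1}
On $Y=C\times E$ take $L=\ell(C\times\{0\})+f^*B$ with $\ell\in\{1,2\}$. The system $|2L|$ is
free and $K_Y+L$ is ample. The double cover $X$ branched along a smooth member of $|2L|$ has
\[\delta(X)=4\ell(q-2),\qquad\chi(\O_X)=\ell(d+q-2).\]
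It satisfies \eqref{hyp}, and so it has irregularity $q$.
\end{example}

\begin{example}
Let $\widetilde C\to C$ be a connected \'etale double cover with involution $\iota$. Choose
$E$ so that every morphism $\widetilde C\to E$ is constant; this excludes only countably many
curves. Let $\tau\in E$ have order two, and let $Y$ be the quotient of $\widetilde C\times E$
by $(c,e)\mapsto(\iota c,e+\tau)$. A section of $Y\to C$ would give a morphism
$u\colon\widetilde C\to E$ with $u\circ\iota=u+\tau$, so $Y$ is not a product. Let $L$ be the
pull-back of $B\boxtimes\O(0)$ under the \'etale double cover
$Y\to C\times(E/\langle\tau\rangle)$. Then $L.F=2$ and $L^2=4d$, and we obtain the invariants
of Example \ref{ex1} with $\ell=2$. This includes the case $q=3$, left open in
\cite[Example 3.3]{conti}.
\end{example}

\section{Severi type inequalities}

We begin with the involution. Apart from the assertion on the fixed curve, the following
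statement is \cite[Theorem 3.1]{lu}.

\begin{theorem}\label{inv}
Assume \eqref{hyp}. Then $X$ has an involution $\sigma$ such that $\alb_X\circ\sigma=\alb_X$
and $\sigma$ fixes pointwise a curve not contracted by $\alb_X$.
\end{theorem}

\begin{proof}
\emph{Step 1: an \'etale cover.} Write $a\colon X\to A$ for the Albanese morphism. Fix a very
ample divisor $H$ on $A$ and a prime $p$ with $p>\deg a$ and $p^2>50K_X.a^*H$. Let
\[S=\{(x,z)\in X\times A : a(x)=pz\},\]
and let $b\colon S\to A$ be the second projection. The first projection is \'etale and Galois,
with group $A[p]$ of order $p^{2q}$, and $S$ is connected because $\pi_1(X)\to\pi_1(A)$ is
onto. Thus $S$ is minimal of general type, and $\deg b=\deg a$. Put $K=K_S$,
$\chi=\chi(\O_S)$ and $M=b^*H$. The pull-back of $a^*H$ to $S$ is numerically $p^2M$, so
\eqref{hyp} gives
\begin{equation}\label{big}
9\chi-2K^2\geq p^{2q}>50p^{2q-2}K_X.a^*H=50K.M.
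\end{equation}

Let $G$ be the group of automorphisms $g$ of $S$ with $b\circ g=b$. The $p$-group $A[p]$ acts
on $G$ by conjugation. Since $|G|\leq\deg b<p$, every orbit is a point. Hence each $g\in G$
has the form $(x,z)\mapsto(\bar gx,z)$, where $\bar g$ is an automorphism of $X$ with
$a\circ\bar g=a$. It therefore suffices to find an involution in $G$ that fixes pointwise a
curve not contracted by $b$. Suppose that there is none.

\medskip
\emph{Step 2: restriction to a curve.} Let $\Gamma\subset S$ be the inverse image of a general
member of $|H|$. It is smooth and irreducible by Bertini's theorem. By our supposition $b$ maps
the fixed locus of each involution in $G$ to a finite set, so these involutions act freely on
$\Gamma$.

We have $h^0(K)\geq\chi>0$. Let $r$ be the largest integer with $h^0(K-rM)>0$. For
$0\leq i\leq r$ let $U_i$ be the restriction of $H^0(K-iM)$ to $\Gamma$, let $h_i$ be its
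dimension, and let $t_i$ be the degree of its moving part. The kernel of the restriction is
$H^0(K-(i+1)M)$, and $0\leq(K-iM).M\leq K.M$. Hence
\begin{equation}\label{sum}
\sum_{i=0}^rh_i=h^0(K)\geq\chi,\qquad h_i\leq K.M+1,\qquad r\leq rM^2\leq K.M.
\end{equation}

Let $i<r$ and let $\varphi_i$ be the rational map given by $|K-iM|$. This system contains
$|M|$ plus a fixed divisor, so $b$ factors through $\varphi_i$. Thus $\varphi_i$ is generically
finite, and its fibre through a general point of $\Gamma$ lies in $\Gamma$. As $\Gamma$ is
general, $\varphi_i$ and $\varphi_i|_\Gamma$ have the same degree. If this degree is $2$, the
covering involution of $\varphi_i$ is biregular, because $S$ is minimal of general type. It
belongs to $G$, so it acts freely on $\Gamma$. In no case, then, does $U_i$ define a ramified
double cover, and Lemma \ref{curve} gives
\begin{equation}\label{five}
t_i+\dim U_i^2\geq5h_i-5\qquad(i<r).
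\end{equation}

\medskip
\emph{Step 3: two estimates.} Write $|K-iM|=|W_i|+Z_i$, with $Z_i$ the fixed part. Each $W_i$
is nef and $t_i\leq M.W_i$. Since $|M|$ is free, $Z_i\geq Z_{i-1}$. For $1\leq i\leq r$ we
have $W_{i-1}-W_i\sim M+(Z_i-Z_{i-1})$, and therefore
\[W_{i-1}^2-W_i^2\geq M.(W_{i-1}+W_i)\geq2M.W_i\geq2t_i.\]
As $K$ is nef, $K^2\geq W_0^2$. Summing over $i$ we find
\begin{equation}\label{first}
K^2\geq2\sum_{i=1}^rt_i.
\end{equation}

Next, $h^0(2K)$ is the sum over $k\geq0$ of the dimensions of the restrictions of
$H^0(2K-kM)$ to $\Gamma$. For $k=2i$ this restriction contains $U_i^2$. For $k=2i-1$ it
contains $sU_i^2$, where $s$ is any section of $M$ that is nonzero on $\Gamma$. Since
$h^0(2K)=K^2+\chi$ on a minimal surface of general type,
\begin{equation}\label{second}
K^2+\chi\geq2\sum_{i=1}^r\dim U_i^2.
\end{equation}

Add \eqref{first} and \eqref{second}, and then use \eqref{five} and \eqref{sum}:
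\[2K^2+\chi\geq10\sum_{i=1}^{r-1}(h_i-1)\geq10(\chi-h_0-h_r-r)\geq10\chi-30K.M-20.\]
As $K.M\geq1$, this contradicts \eqref{big}.
\end{proof}

From now on we assume \eqref{hyp} and fix $\sigma$ as in Theorem \ref{inv}. Let $Y$ be a
minimal smooth model of $X/\sigma$. The map $\alb_X$ factors through $Y$. Hence $Y$ has
maximal Albanese dimension, $K_Y$ is nef, and the universal property gives
$\Alb(Y)\simeq\Alb(X)$ and $\deg\alb_Y=\frac12\deg\alb_X$.

Let $X_0\to Y$ be the normalization of $Y$ in the function field of $X$, with $R$, $L$ and
$\varepsilon$ as in Section \ref{dbl}. The fixed curve of Theorem \ref{inv} is not rational,
so its image in $X/\sigma$ is not contracted in passing to $Y$. Thus \emph{$R$ has a
non-rational component}.

\begin{proposition}\label{quot}
According to the Kodaira dimension of $Y$, one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is an Abelian surface, $q=2$ and $\delta(X)=\varepsilon$.
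\item[(b)] $Y$ has Kodaira dimension $1$, the base of its elliptic fibration has genus $q-1$,
the integer $\ell=L.F$ is positive, and
\begin{equation}\label{main}
\delta(X)=4\ell(q-2)+2\sum_j(n_j-1)L.F_j+\varepsilon.
\end{equation}
\item[(c)] $Y$ is of general type and $\delta(X)\geq8(q-2)+2$.
\end{enumerate}
In particular $\delta(X)\geq4(q-2)$.
\end{proposition}

\begin{proof}
A minimal surface of Kodaira dimension $0$ with $q\geq2$ is Abelian, and (a) follows from
\eqref{delta}. In Kodaira dimension $1$, formula \eqref{main} follows from Lemma \ref{ell}(1),
\eqref{can} and \eqref{delta}. If $R.F$ were zero, $X$ would be covered by elliptic curves.
So $\ell>0$, and each $L.F_j=\ell/n_j$ is a positive integer.

For (c) we argue by induction on $\deg\alb_X$. On a minimal surface of general type every
non-rational curve has positive canonical degree, so $K_Y.L\geq1$. If $Y$ satisfies
\eqref{hyp}, then $\delta(Y)\geq4(q-2)$ by induction, and \eqref{delta} gives the claim.

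Otherwise $2\delta(Y)\geq\chi(\O_Y)>0$, and \eqref{delta}, \eqref{hyp} and \eqref{chi} give
\[4\delta(Y)+4K_Y.L\leq2\delta(X)<\chi(\O_X)\leq4\delta(Y)+\tfrac12(L^2+K_Y.L).\]
Thus $L^2>7K_Y.L$. By the index theorem $K_Y^2L^2\leq(K_Y.L)^2$, so $K_Y.L>7K_Y^2$. Noether's
inequality and $\chi(\O_Y)\geq1$ give $K_Y^2\geq2p_g(Y)-4\geq2(q-2)$. Hence
\[\delta(X)>14K_Y^2\geq4K_Y^2+10>8(q-2)+2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thA}}

\begin{proof}[Proof of Theorem \ref{thA}]
Suppose that $\delta(X)=4(q-2)$ and $q\geq3$. Only case (b) of Proposition \ref{quot} is
possible, and \eqref{main} forces $\ell=1$ and $\varepsilon=0$. By Remark \ref{eps}, $R$ has at
most negligible singularities and $X_0$ is the canonical model of $X$. By Lemma \ref{ell}(3),
\[Y=C\times E,\qquad L\sim C\times\{0\}+f^*B,\qquad g(C)=q-1.\]
Put $d=\deg B$. Lemma \ref{conv} gives $\chi(\O_X)=d+q-2$, so \eqref{hyp} reads $d>7(q-2)$. In
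particular $2d\geq2g(C)$, so $2B$ is linearly equivalent to a sum of $2d$ distinct points. Let
$E_1,\dots,E_{2d}$ be the fibres over them, and let $C_1=C\times\{e\}$ and
$C_2=C\times\{-e\}$ for any $e\in E$. Then $R\sim2L\sim C_1+C_2+\sum E_i$.

Conversely, a cover as in the statement has $R.F=2$. Lemma \ref{conv} gives $\delta(X)=4(q-2)$
and $\Alb(X)\simeq\Alb(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{secB}

\begin{proof}[Proof of Theorem \ref{thB}]
The ``if'' part of (3) and the assertion on Albanese varieties follow from Lemma \ref{conv}.
For the remaining statements we may assume that
\begin{equation}\label{small}
\delta(X)<8(q-2)+2,
\end{equation}
which excludes case (c) of Proposition \ref{quot}. In case (a) we have $q=2$ and
$\delta(X)=\varepsilon<2$, so $\delta(X)=0$ by Remark \ref{eps}.

In case (b) we claim that there are no multiple fibres and that $R$ has at most negligible
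singularities. If $\ell\geq2$ this follows from \eqref{small}, since a multiple fibre or a
non-negligible singularity adds at least $2$ to the right side of \eqref{main}. If $\ell=1$,
then $Y$ is a product by Lemma \ref{ell}(3). Write $R$ as the sum of distinct fibres and of a
divisor $R'$ containing no fibre. Since $R'.F=2$, every point of $R'$ has multiplicity at most
$2$, and at a double point the fibre is not among the tangents of $R'$. So $R$ has only double
points and triple points with at least two tangents. This proves the claim.

By Remark \ref{eps}, $\varepsilon=0$ and $X_0$ is the canonical model of $X$. By Lemma
\ref{ell}(2), $Y\to C$ is smooth and isotrivial. Moreover $K_Y\equiv2(q-2)F$ is not
numerically trivial, so $q\geq3$. Finally
\[\delta(X)=K_Y.R=4\ell(q-2),\]
and \eqref{small} leaves only $\ell=1$ and $\ell=2$.

Thus, under \eqref{small}, either $q=2$ and $\delta(X)=0$, or $q\geq3$ and $\delta(X)$ equals
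$4(q-2)$ or $8(q-2)$. This proves (1) and (2), and for the last value $X_0\to Y$ is the cover
required in (3).
\end{proof}

\end{document}
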